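# Affreal simple modules over quiver Hecke algebras of symmetrizable type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study real simple modules admitting an affinization in the category $\mathscr C_w$ over a quiver Hecke algebra of arbitrary symmetrizable type. For every $w$, we prove that the class of such a module is determined by its PBW-decomposition vector, whatever the base field and parameters, and that it specializes to a theta function. If the exchange matrix is mutation equivalent to an acyclic one, or has a dense $g$-vector fan, then the class is a quantum cluster monomial and every Laurent family is a quantum cluster. The proofs use only the Serre-type relations satisfied by the class.

## 1. Introduction

The category $\mathscr C_w$ of modules over a quiver Hecke algebra categorifies the quantum unipotent coordinate ring $\mathcal A_{\mathbb A}(\mathfrak n(w))$, which is a quantum cluster algebra. Following Hernandez–Leclerc [HL], one expects the classes of real simple modules to be exactly the cluster monomials.

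In symmetric type, cluster monomials are classes of real simple modules by [KKKO]. Sakamoto [Sak] recently proved the converse for cluster algebras of acyclic type. His work starts from a monoidal categorification, so all cluster variables are already known to be modules with $R$-matrices.

For arbitrary symmetrizable type, Kashiwara–Kim–Oh–Park [KKOP] introduced *Laurent families* of affreal simple modules as a categorical substitute for clusters. This raises two questions: which elements of $\mathcal A_{\mathbb A}(\mathfrak n(w))$ are classes of affreal modules, and can a Laurent family fail to be a cluster?

The following results hold for every symmetrizable Cartan datum, base field and choice of the polynomials $\mathcal Q_{i,j}$.

**(A)** For every $w$, the class of an affreal simple module in $\mathscr C_w$ depends only on its PBW-decomposition vector. If its degree lies in the $g$-vector fan, it is a quantum cluster monomial (Theorem 5.2).

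**(B)** Suppose that the exchange matrix is mutation equivalent to an acyclic matrix, or that its $g$-vector fan is dense. Then the class of every affreal simple module is a quantum cluster monomial, and every Laurent family is a quantum cluster (Theorems 5.3 and 5.4).

**(C)** For every $w$, the class of an affreal simple module specializes at $q=1$ to a theta function (Theorem 5.5).

Statement (B) applies whenever some reduced sequence of $w$ uses each letter at most twice. This includes the reduced squares of Coxeter elements.

These results fall short of the main conjectures of the subject. We do not settle the quantum positivity conjecture for skew-symmetrizable matrices, nor (B) for arbitrary $w$. We neither prove nor assume that all cluster monomials are classes of simple modules.

We retain one property of an affreal module: conjugation by its class is locally finite and semisimple. We call an element with this property a *Serre element*. It is an analogue of Dixmier's strictly semisimple elements of the Weyl algebra [Dix]. We show that a Serre element is pointed in every seed and satisfies a strict inequality of Tits type. Thus we never need modules for the mutated cluster variables.

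The reciprocity in Section 3 is modelled on the tropical pairings of Cao [Cao] and Fei [Fei] and on theta reciprocity [CMMM]. The comparison with general representations in Section 4 follows the idea used in [Sak].

Section 2 collects the results that we use. Section 3 develops the theory of Serre elements, and Section 4 classifies them in acyclic type. Section 5 contains the applications to modules.

**Convention.** We put $\mathbb A=\mathbb Z[q^{\pm1/2}]$, $\mathbb K=\mathbb Q(q^{1/2})$ and $[a]_+=\max(a,0)$. We write $x\sim y$ if $x\in\mathbb K^\times y$, and $\epsilon_i$ for the standard basis vectors. Simple modules are considered up to grading shift.

## 2. Preliminaries

### 2.1. Quantum cluster algebras

Let $\mathcal S=(\{X_i\}_{i\in\mathsf K},L,\widetilde B)$ be a quantum seed [BZ], with $\mathsf K=\mathsf K_{\rm ex}\sqcup\mathsf K_{\rm fr}$ and principal part $B=(b_{ij})$. Set $\lambda(a,b)=a^{\mathsf T}Lb$. The quantum torus $\mathcal T_{\mathcal S}$ over $\mathbb K$ has a basis $\{X^a\}$ with $X^aX^b=q^{\lambda(a,b)/2}X^{a+b}$. Its units are the nonzero scalar multiples of the $X^a$.

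We write the compatibility condition as

$$\lambda(\widetilde Be,a)=2(e|a),\qquad (e|a):=\sum_{k\in\mathsf K_{\rm ex}}\mathsf d_ke_ka_k,\qquad \mathsf d_k\in\mathbb Z_{>0}. \tag{2.1}$$

This is the form it takes for $\mathcal A_{\mathbb A}(\mathfrak n(w))$. It implies that $\widetilde B$ is injective and that

$$\ker L\subset\mathbb Q^{\mathsf K_{\rm fr}},\qquad \ker L\cap\widetilde B\,\mathbb Q^{\mathsf K_{\rm ex}}=0. \tag{2.2}$$

Let $\mathscr A$ be the $\mathbb K$-algebra generated by all quantum cluster variables and the inverses of the frozen ones, and let $\mathbb F$ be its skew field of fractions. By the quantum Laurent phenomenon, $\mathscr A\subset\mathcal T_{\mathcal S}$ for every seed. We write $\operatorname{supp}x$ for the set of exponents of $x$ in the seed under consideration.

We call $x$ *homogeneous* if $\operatorname{supp}x$ lies in one coset of $\widetilde B\,\mathbb Q^{\mathsf K_{\rm ex}}$. This does not depend on the seed, because the exchange relations are homogeneous and identify the corresponding gradings. By (2.1), a homogeneous element $q$-commutes with the frozen variables.

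In Sections 3 and 4, a *cluster monomial* is an element $X^a$ of some seed with $a_k\ge0$ for $k\in\mathsf K_{\rm ex}$. By [Tr], a cluster monomial is a power of $q^{1/2}$ times

$$X^{\mathbf g}+\sum_{0\ne e\ge0}p_eX^{\mathbf g+\widetilde Be}.$$

The exchangeable part of its *degree* $\mathbf g$, and the set of $e$ with $p_e\neq0$, do not depend on the frozen data. The *$g$-vector fan* $\Sigma\subset\mathbb Q^{\mathsf K_{\rm ex}}$ is the set of positive rational multiples of these exchangeable parts.

### 2.2. Quiver Hecke algebras and Laurent families

We use the notation of [KKOP]. Fix $w$ and a reduced sequence $\boldsymbol i$. The ring $\mathbb A\otimes K(\mathscr C_w)\simeq\mathcal A_{\mathbb A}(\mathfrak n(w))$ is the quantum cluster algebra of the GLS-seed $\mathcal S^{\boldsymbol i}$, with frozen variables not inverted [GY21]. Its elements are polynomial in the frozen variables in every seed [GY17, Theorem 2.15].

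A simple module is *affreal* if it is real and admits an affinization. A *Laurent family* $\mathcal M=\{M_j\}_{j\in J}$ is an independent commuting family of affreal simple modules such that every simple module commuting with all $M_j$ is a monomial $\mathcal M(b)$ with $b\ge0$.

We need three facts from [KKOP].

**(K1)** If $M$ is affreal and $N$ is any module, then for $n\gg0$ every simple subquotient of $M^{\circ n}\circ N$ strongly commutes with $M$ (Proposition 2.8).

**(K2)** The class of a simple module is pointed in $\mathcal S^{\boldsymbol i}$, with Laurent coefficients in $\mathbb Z_{\ge0}[q^{\pm1/2}]$. Its degree is a fixed linear function of its PBW-decomposition vector (Corollary 3.4, Proposition 4.5, Corollary 5.14 and Remark 5.15).

**(K3)** Let $\mathcal M$ be a Laurent family, and extend $\ell(b)=\sum_j\Lambda(\mathcal M(b),M_j)$ linearly to $\mathbb Z^J$. The class of a simple module $N$ is a Laurent polynomial in the $[M_j]$. Among its exponents, $\mathbf g^R_{\mathcal M}(N)$ is the only maximizer of $\ell$ and $\mathbf g^L_{\mathcal M}(N)$ is the only minimizer. Both occur with multiplicity one, and both maps $\mathbf g^R_{\mathcal M},\mathbf g^L_{\mathcal M}$ are injective (Proposition 2.7, Lemmas 3.9 and 5.12).

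## 3. Serre elements

### 3.1. Definition

For $0\neq u\in\mathbb F$, put $\sigma_u(x)=uxu^{-1}$.

**Definition 3.1.** A nonzero homogeneous element $u\in\mathscr A$ is a *Serre element* if, for each $x\in\mathscr A$, there is a finite set $S\subset\mathbb Z$ with
$$\prod_{n\in S}(\sigma_u-q^n)\,x=0.$$

Multiplication on the right by $u^{|S|}$ turns this condition into a relation $\sum_jc_j\,u^jxu^{|S|-j}=0$ of Serre type. Cluster monomials are Serre elements, and so are powers of Serre elements.

Let $u$ be a Serre element. Each $x\in\mathscr A$ is uniquely a finite sum $\sum_nx_n$ with $x_n\in\mathbb F$ and $\sigma_u(x_n)=q^nx_n$. Each component $x_n$ is a polynomial in $\sigma_u$ applied to $x$. Hence, for $r\gg0$,

$$x_nu^r\in\sum_{j=0}^r\mathbb K\,u^jxu^{r-j}\subset\mathscr A. \tag{3.1}$$

For $x\ne0$, let $\deg_u^+(x)$ and $\deg_u^-(x)$ be the largest and smallest $n$ with $x_n\ne0$. Let $x^+$ and $x^-$ be the corresponding components. Since $\mathbb F$ is a domain, $(xy)^\pm=x^\pm y^\pm$.

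**Lemma 3.2.** *For Serre elements $u$ and $v$, we have $\deg_u^+(v)=-\deg_v^-(u)$.*

*Proof.* Let $S$ be the set of degrees of the nonzero components of $u$ with respect to $\sigma_v$. Put $r=|S|$ and $P(T)=\prod_{n\in S}(T-q^n)=\sum_jc_jT^j$. Then
$$\sum_jc_j\,v^juv^{r-j}=0.$$

Let $y$ be the top or the bottom component of $v$ with respect to $\sigma_u$, and let $n$ be its degree. Since $yu=q^{-n}uy$, the component of degree $rn$ of this relation reads $P(q^{-n})\,uy^r=0$. Hence $-n\in S$.

Taking the top component gives $\deg_v^-(u)\le-\deg_u^+(v)$. Exchanging $u$ and $v$ and taking the bottom component gives $-\deg_v^-(u)\le\deg_u^+(v)$. ∎

### 3.2. Degree and codegree

**Proposition 3.3.** *Let $u$ be a Serre element and $\mathcal S$ any seed.*

1. *There are unique $\mathbf g_u,\check{\mathbf g}_u\in\operatorname{supp}u$ such that $\operatorname{supp}u$ lies both in $\mathbf g_u+\widetilde B\,\mathbb Q_{\ge0}^{\mathsf K_{\rm ex}}$ and in $\check{\mathbf g}_u-\widetilde B\,\mathbb Q_{\ge0}^{\mathsf K_{\rm ex}}$.*
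2. *For $0\ne x\in\mathscr A$,*
$$\deg_u^-(x)=\min_{m\in\operatorname{supp}x}\lambda(\mathbf g_u,m),\qquad \deg_u^+(x)=\max_{m\in\operatorname{supp}x}\lambda(\check{\mathbf g}_u,m).$$
3. *The assignment $X_i\mapsto X_i^-$ defines an injective homomorphism $\phi_u\colon\mathcal T_{\mathcal S}\to\mathbb F$. We have $x^-=\phi_u(\operatorname{in}x)$, where $\operatorname{in}x$ is the sum of the terms of $x$ minimizing $\lambda(\mathbf g_u,\cdot)$. Moreover $u\sim\phi_u(X^{\mathbf g_u})$.*
4. *If $e\neq0$ and $\mathbf g_u+\widetilde Be\in\operatorname{supp}u$, then $(e|\mathbf g_u)<0$.*

*Proof.* The $X_i^-$ satisfy the same commutation relations as the $X_i$, so $\phi=\phi_u$ is well defined.

We first show that $\phi$ is injective. Since $u$ is homogeneous, $X_i^-=X_i$ for frozen $i$. By (2.2), $\phi$ is therefore the identity on the center of $\mathcal T_{\mathcal S}$. Suppose that $\ker\phi\ne0$. Choose $0\ne z\in\ker\phi$ with the fewest terms, and multiply it by a monomial so that $0\in\operatorname{supp}z$. The element $X_izX_i^{-1}-z\in\ker\phi$ has fewer terms, so it vanishes for each $i$. Thus $z$ is central, a contradiction.

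Put $\omega_i=\deg_u^-(X_i)$. For now, let $\operatorname{in}x$ be the sum of the terms of $x$ minimizing $\omega\cdot m$. For $m\ge0$, the bottom component of $X^m$ is $\phi(X^m)$, of degree $\omega\cdot m$. Multiply $x$ by a monomial to make it a polynomial. Since $\phi$ is injective, the components of least degree cannot cancel. Dividing by that monomial again, we obtain

$$x^-=\phi(\operatorname{in}x),\qquad\deg_u^-(x)=\min_{m\in\operatorname{supp}x}\omega\cdot m. \tag{3.2}$$

In particular $u=\phi(\operatorname{in}u)$. The equality $uX_i^-=q^{\omega_i}X_i^-u$ then gives $\lambda(m,\epsilon_i)=\omega_i$ for every exponent $m$ of $\operatorname{in}u$ and every $i$. By homogeneity and (2.2), there is only one such exponent. Call it $\mathbf g_u$. Then $\omega\cdot m=\lambda(\mathbf g_u,m)$, so (3.2) proves (3) and the first half of (2).

Lemma 3.2 applied to $X_k$ gives
$$\lambda(\mathbf g_u,\epsilon_k)=-\deg^+_{X_k}(u)=\min_{m\in\operatorname{supp}u}\lambda(m,\epsilon_k).$$
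For $m=\mathbf g_u+\widetilde Be$ and $k\in\mathsf K_{\rm ex}$, this says $2\mathsf d_ke_k\ge0$. This proves the first half of (1). The same argument with top components gives the assertions about $\check{\mathbf g}_u$. Uniqueness follows from the injectivity of $\widetilde B$.

Finally, $\mathbf g_u$ is the only minimizer of $\lambda(\mathbf g_u,\cdot)$ on $\operatorname{supp}u$, and $\lambda(\mathbf g_u,\mathbf g_u+\widetilde Be)=-2(e|\mathbf g_u)$. This gives (4). ∎

We call $\mathbf g_u$ the *degree* of $u$, and set
$$\mathsf E(u)=\{e\mid\mathbf g_u+\widetilde Be\in\operatorname{supp}u\},\qquad\check{\mathsf E}(u)=\{e\mid\check{\mathbf g}_u-\widetilde Be\in\operatorname{supp}u\}.$$

**Corollary 3.4.** *For Serre elements $u$ and $v$,*
$$\min_{e\in\mathsf E(u)}(e|\check{\mathbf g}_v)=\min_{e\in\check{\mathsf E}(v)}(e|\mathbf g_u).$$

*Proof.* By Proposition 3.3 (2) and (2.1), twice the left side is $-\deg_v^+(u)-\lambda(\mathbf g_u,\check{\mathbf g}_v)$. Twice the right side is $\deg_u^-(v)-\lambda(\mathbf g_u,\check{\mathbf g}_v)$. These agree by Lemma 3.2. ∎

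**Theorem 3.5.** *If Serre elements $u$ and $v$ have the same degree in one seed, then $u\sim v$. If the exchangeable part of $\mathbf g_u$ lies in $\Sigma$, then $u$ is a scalar multiple of a cluster monomial.*

*Proof.* Let $\mathbf g$ be the common degree. Proposition 3.3 (4), applied to $v$, shows that $\mathbf g$ is the only minimizer of $\lambda(\mathbf g,\cdot)$ on $\operatorname{supp}v$. Hence $\deg_u^-(v)=0$ and $v^-\sim\phi_u(X^{\mathbf g})\sim u$. By symmetry $\deg_v^-(u)=0$, so $\deg_u^+(v)=0$ by Lemma 3.2. Thus $v=v^-\sim u$.

In the second assertion, some power $u^r$ has the degree of a cluster monomial $X^a$ of a seed $\mathcal S'$. Then $u^r\sim X^a$. So $u$ is a unit of $\mathcal T_{\mathcal S'}$, and $u\sim X^{a/r}$. ∎

### 3.3. Completion to a quantum torus

The next construction is a ring-theoretic form of the Bongartz completion.

**Proposition 3.6.** *Let $u$ be a Serre element, and put $v_i=X_i^-u^r$ for $i\in\mathsf K$ and a fixed $r\gg0$. Every product of $u$ and the $v_i$ is a Serre element. The degree of $v_i$ is $\epsilon_i+r\mathbf g_u$.*

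*Proof.* By (3.1), $v_i$ lies in $\mathscr A$, and its support lies in $\epsilon_i+r\mathbf g_u+\widetilde B\,\mathbb Q_{\ge0}^{\mathsf K_{\rm ex}}$. Moreover
$$\phi_u(\operatorname{in}v_i)=v_i\sim\phi_u(X^{\epsilon_i+r\mathbf g_u}),$$
so the exponent $\epsilon_i+r\mathbf g_u$ does occur in $v_i$.

Let $x\in\mathscr A$. For $s\gg0$, each $x_nu^s$ lies in $\mathscr A$ and equals its own bottom component. It therefore lies in $\phi_u(\mathcal T_{\mathcal S})$, where $u$ is a unit. Hence $\mathscr A\subset\phi_u(\mathcal T_{\mathcal S})$.

A product of $u$ and the $v_i$ is a scalar multiple of a monomial of this torus. Conjugation by it is diagonal in the monomial basis, with eigenvalues in $q^{\mathbb Z}$. ∎

**Theorem 3.7.** *If $\Sigma$ is dense, every Serre element is a scalar multiple of a cluster monomial.*

*Proof.* The vectors $\mathbf g_u$ and $\epsilon_i+r\mathbf g_u$ span $\mathbb Q^{\mathsf K}$. By density, there are positive integers $a_0$ and $a_i$ such that the exchangeable part of the degree of $u^{a_0}\prod_iv_i^{a_i}$ lies in $\Sigma$. By Theorem 3.5, this product is a unit of some $\mathcal T_{\mathcal S'}$. So $u$ is a unit too, say $u\sim X^m$. Since $u$ is Laurent in each $\mu_k(\mathcal S')$, we have $m_k\ge0$ for $k\in\mathsf K_{\rm ex}$. ∎

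## 4. Serre elements in acyclic type

### 4.1. Valued quivers

In this section $B$ is acyclic. On $\mathbb Z^{\mathsf K_{\rm ex}}$, define the Euler form by
$$\langle\epsilon_i,\epsilon_j\rangle=\mathsf d_i\delta_{ij}-\mathsf d_i[b_{ij}]_+ .$$
Define $\beta^*$ and ${}^*\beta$ by $(e|\beta^*)=\langle\beta,e\rangle$ and $(e|{}^*\beta)=\langle e,\beta\rangle$.

Fix a prime $p$ and put $\Bbbk=\overline{\mathbb F}_p$. For a finite subfield $F\subset\Bbbk$, let $H_F$ be the hereditary algebra of the valued quiver of $B$, as in [Rup]. Then $H_F\otimes_F\Bbbk$ is the path algebra of an acyclic quiver $Q$, independent of $F$, with $\mathsf d_i$ vertices over $i$.

The Frobenius map permutes the vertices over $i$ cyclically. We identify $\mathbb Z^{\mathsf K_{\rm ex}}$ with the invariant dimension vectors of $Q$. The two Euler forms then agree. Frobenius-stable modules and submodules descend to $H_F$ [DD]. This applies to any rigid $\Bbbk Q$-module with invariant dimension vector, since a rigid module is determined by its dimension vector.

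We use the following results.

**(R)** [Rup, Hub] Non-initial cluster variables $x_V$ correspond to indecomposable rigid $H_F$-modules $V$, and clusters correspond to support tilting modules. The cluster of a support tilting module consists of the variables of its summands and the $X_k$ with $k$ outside its support.

The exchangeable parts of $\mathbf g_{x_V}$ and $\check{\mathbf g}_{x_V}$ are $-(\underline\dim V)^*$ and $-{}^*(\underline\dim V)$. Under the specialization attached to $F$, the coefficient of $x_V$ at $\check{\mathbf g}_{x_V}-\widetilde Be$ is a nonzero multiple of the number of submodules of $V$ of dimension $e$.

**(S1)** [Sch, Theorem 5.4] If $V$ is a rigid $\Bbbk Q$-module and $N$ is general of dimension $\beta$, then
$$\dim\operatorname{Hom}(N,V)=\max_{U\subset V}\langle\beta,\underline\dim U\rangle .$$

**(S2)** A general module of dimension $\beta$ decomposes as $N=R\oplus I$, with $\operatorname{Ext}^1(R,N)=\operatorname{Ext}^1(N,R)=0$ and $\langle\underline\dim I,\underline\dim I\rangle\le0$. Here $R$ and $I$ collect the real and the imaginary Schur summands of the canonical decomposition. The inequality holds because distinct imaginary summands have zero generic Hom and Ext [Sch, Theorem 4.1].

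Both (S1) and (S2) hold in characteristic $p$ by [CB].

### 4.2. Classification

Let $u$ be a Serre element. Write the exchangeable part of $\mathbf g_u$ as $\gamma-\beta^*$, where $\beta,\gamma\ge0$ have disjoint supports. This is possible because
$$(\beta^*)_k=\beta_k-\sum_j[-b_{kj}]_+\beta_j,$$
and acyclicity lets us solve for $\beta_k$ and $\gamma_k$ recursively. Let $N$ denote a general $\Bbbk Q$-module of dimension $\beta$.

**Lemma 4.1.** *Let $V$ be a rigid $H_F$-module, and let $\gamma'\ge0$ have support disjoint from that of $V$. Then*
$$\max_{e\in\mathsf E(u)}\bigl(\langle e,\underline\dim V\rangle-(e|\gamma')\bigr)=\dim\operatorname{Hom}(N,V\otimes_F\Bbbk).$$

*Proof.* Let $v$ be the cluster monomial attached to $(V,\gamma')$ by (R). By Corollary 3.4, the left side equals
$$\max_{e\in\check{\mathsf E}(v)}\bigl(\langle\beta,e\rangle-(e|\gamma)\bigr). \tag{4.1}$$
Newton polytopes add under products, so (4.1) is additive over the factors of $v$. An initial variable contributes $0$. We may therefore assume that $v=x_V$ with $V$ indecomposable.

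A nonzero Laurent polynomial in $q^{1/2}$ survives all but finitely many of the specializations in (R). Hence $\check{\mathsf E}(x_V)$ is the set of dimension vectors of submodules of $V$, as $F$ varies.

The linear function in (4.1) is Frobenius-invariant. The $\Bbbk Q$-submodules of $V\otimes\Bbbk$ maximizing it are closed under sums, so the largest one descends to each $F$. Thus (4.1) is the maximum over all $\Bbbk Q$-submodules $U\subset V\otimes\Bbbk$.

Given such a $U$, let $U'$ be its largest submodule supported on the support of $\beta$. Then $\operatorname{Hom}(N,U/U')=0$, so $\langle\beta,\underline\dim U'\rangle\ge\langle\beta,\underline\dim U\rangle$. Also $U'$ vanishes on the support of $\gamma$. The term involving $\gamma$ therefore does not change the maximum, and (S1) applies. ∎

**Theorem 4.2.** *If some seed has an acyclic principal part, then the Serre elements of $\mathscr A$ are exactly the nonzero scalar multiples of the cluster monomials.*

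*Proof.* Work in the acyclic seed, and write $N=R\oplus I$ as in (S2). By uniqueness of the canonical decomposition, $\underline\dim R$ is invariant, so $R$ descends to $H_F$.

If $I=0$, then $\gamma-\beta^*\in\Sigma$ by (R), and Theorem 3.5 applies. We show that $I\neq0$ is impossible.

Let $I'$ be the sum of the images of all maps $R\to I$, and put $E=I/I'$. The module $E$ is the torsion-free quotient of $N$ for the torsion pair $(\operatorname{Fac}R,\mathcal F)$, where $\mathcal F=\{Y\mid\operatorname{Hom}(R,Y)=0\}$.

Since $\operatorname{Ext}^1(I,R)=0$ and $\Bbbk Q$ is hereditary, $\operatorname{Ext}^1(I,I')=0$. If $E$ were zero, then $I$ would be a nonzero rigid module, contrary to (S2). So $E\ne0$. Writing modules for their dimension vectors, we have

$$\langle\beta,E\rangle=\langle R,E\rangle+\langle I,I\rangle-\langle I,I'\rangle\le0. \tag{4.2}$$

Indeed, $\operatorname{Hom}(R,E)=0$, $\langle I,I\rangle\le0$ and $\operatorname{Ext}^1(I,I')=0$.

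The torsion pair is functorially finite. By [AIR], $\mathcal F$ consists of the submodules of sums of copies of a unique basic support tilting module $V_0$. By uniqueness, $V_0$ is Frobenius-stable and descends to a support tilting $H_F$-module.

Let $V$ be a sum of copies of summands of this $H_F$-module, and let $\gamma'\ge0$ be supported outside the support of $V_0$. Since $E\in\mathcal F$, we have $\operatorname{Ext}^1(E,V\otimes\Bbbk)=0$, and $E$ vanishes on the support of $\gamma'$. Let $\bar e$ be the Frobenius average of $\underline\dim E$. Then
$$\dim\operatorname{Hom}(N,V\otimes\Bbbk)=\dim\operatorname{Hom}(E,V\otimes\Bbbk)=\langle\bar e,\underline\dim V\rangle-(\bar e|\gamma').$$

The linear functions $\theta=\langle\cdot,\underline\dim V\rangle-(\cdot|\gamma')$ so obtained generate a cone of full dimension. By Lemma 4.1,
$$\max_{e\in\mathsf E(u)}\theta(e)=\theta(\bar e)$$
throughout this cone. Near a general $\theta$ the maximizer is unique and constant, so $\bar e\in\mathsf E(u)$.

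Now $\bar e\neq0$ and $(\bar e|\gamma)=0$. By (4.2), $(\bar e|\mathbf g_u)=-\langle\beta,E\rangle\ge0$. This contradicts Proposition 3.3 (4). ∎

## 5. Affreal simple modules

From now on, $\mathscr A$ is the algebra attached to $\mathcal S^{\boldsymbol i}$, and degrees are taken in this seed. A *quantum cluster monomial* has all exponents nonnegative, including the frozen ones.

### 5.1. Classes of affreal modules

**Lemma 5.1.** *The class of an affreal simple module $M\in\mathscr C_w$ is a Serre element.*

*Proof.* The class $u=[M]$ is homogeneous by (K2). The class of a simple module strongly commuting with $M$ is an eigenvector of $\sigma_u$, with eigenvalue in $q^{\mathbb Z}$. By (K1), each $[N]$ is $u^{-n}$ times a finite sum of such classes. The frozen variables are eigenvectors as well. ∎

**Theorem 5.2.** *Let $M\in\mathscr C_w$ be affreal.*

1. *Let $M'$ be an affreal module in the category $\mathscr C_w$ of any quiver Hecke algebra with the same Cartan datum. If $M$ and $M'$ have the same PBW-decomposition vector, then $[M]$ and $[M']$ agree up to a power of $q^{1/2}$.*
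2. *If the exchangeable part of the degree of $[M]$ lies in $\Sigma$, then $[M]$ is a quantum cluster monomial up to a power of $q^{1/2}$.*

*Proof.* Apply Lemma 5.1, (K2) and Theorem 3.5. The scalars are powers of $q^{1/2}$ because the elements being compared are pointed. In (2), the frozen exponents are nonnegative because $[M]$ is polynomial in the frozen variables. ∎

**Theorem 5.3.** *Assume that the principal part of $\widetilde B^{\boldsymbol i}$ is mutation equivalent to an acyclic matrix, or that $\Sigma$ is dense. Then the class of every affreal simple module in $\mathscr C_w$ is a quantum cluster monomial up to a power of $q^{1/2}$.*

*Proof.* By Theorem 4.2 or Theorem 3.7, the hypothesis of Theorem 5.2 (2) holds. ∎

Suppose that each letter occurs at most twice in $\boldsymbol i$. For exchangeable $s<t$, the entry $b_{st}$ is then $-a_{i_s,i_t}$ or $0$. So the principal part is acyclic and Theorem 5.3 applies.

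### 5.2. Laurent families

**Theorem 5.4.** *Under the hypothesis of Theorem 5.3, the classes of the members of any Laurent family $\mathcal M=\{M_j\}_{j\in J}$ in $\mathscr C_w$ form a quantum cluster, up to powers of $q^{1/2}$.*

*Proof.* By (K3), $u=\prod_j[M_j]$ is a Serre element. So $u\sim X^a$ in some seed $\mathcal S$. Each $[M_j]$ is then a unit of $\mathcal T_{\mathcal S}$. By Theorem 5.3 and the argument at the end of the proof of Theorem 3.7, it is a monomial $X^{a_j}$ with $a_j\ge0$, up to a power of $q^{1/2}$. The $a_j$ are linearly independent, since $\mathcal M$ is independent.

Fix a variable $X_i$ of $\mathcal S$. By (K3) it is a Laurent polynomial in the $[M_j]$. It must therefore be a scalar multiple of a single Laurent monomial, with exponent $b\in\mathbb Z^J$, say. Write $X_i=\sum_Nc_N[N]$ with $N$ simple and $c_N\ne0$.

Choose $N$ in this sum with $\ell(\mathbf g^R_{\mathcal M}(N))$ maximal. By (K3), the exponent $\mathbf g^R_{\mathcal M}(N)$ cannot cancel, so it equals $b$. In the same way, the minimum of $\ell(\mathbf g^L_{\mathcal M}(N'))$ over the terms of the sum equals $\ell(b)$. Hence $\ell(\mathbf g^L_{\mathcal M}(N))\ge\ell(\mathbf g^R_{\mathcal M}(N))$. So the expansion of $[N]$ consists of the single exponent $b$, with multiplicity one.

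It follows that $N\circ M_j\circ\mathcal M(c)$ is simple for $c\gg0$. Thus $N$ commutes with every $M_j$. Since $\mathcal M$ is a Laurent family, $b\ge0$.

The two exponent matrices relating $\{X_i\}$ and $\{[M_j]\}$ are mutually inverse and have nonnegative integer entries. They are therefore permutation matrices. ∎

### 5.3. Theta functions

Here $w$ is arbitrary. A bar denotes specialization at $q^{1/2}=1$, and $\overline{\mathscr A}$ is the classical cluster algebra over $\mathbb Q$ with frozen variables inverted.

The algebra $\overline{\mathscr A}$ equals its upper cluster algebra, and the GLS-seed has a maximal green sequence [SW]. Hence the theta functions $\vartheta_h$, for $h\in\mathbb Z^{\mathsf K}$, form a basis of $\overline{\mathscr A}$, and $\vartheta_h$ is pointed at $h$ [GHKK; Qin, Appendix A].

We also use *valuative independence* [CMMM, Theorem 1.1]. It says that the minimum of an integral linear function on $\operatorname{supp}\sum_hc_h\vartheta_h$ equals its minimum on the union of the sets $\operatorname{supp}\vartheta_h$ with $c_h\neq0$.

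**Theorem 5.5.** *If $M\in\mathscr C_w$ is affreal and $[M]$ has degree $\mathbf g$, then $\overline{[M]}=\vartheta_{\mathbf g}$.*

*Proof.* Put $u=[M]$, and take $v_i$ as in Proposition 3.6. Write $Y_i=X_i^-=v_iu^{-r}$.

By (K1), for $r\gg0$ each $v_i$ is a combination of simple classes with coefficients in $\mathbb Z_{\ge0}[q^{\pm1/2}]$. By (K2), specialization does not change the supports of $u$ and the $v_i$.

If a simple module $S$ commutes with $M$, then $[S]=\phi_u(\operatorname{in}[S])$. This is a Laurent polynomial in the $Y_i$ with coefficients in $\mathbb A$. Clearing denominators, specializing and using (K1), we obtain
$$\overline{\mathscr A}\subset\mathbb Q[\overline Y_i^{\pm1}\mid i\in\mathsf K],\qquad\bar u=\overline Y^{\mathbf g}.$$
The $\overline Y^m$ are linearly independent, since $\overline Y^m$ has leading exponent $m$.

Write $\bar u=\sum_hc_h\vartheta_h$, and fix $h$ with $c_h\ne0$. Let $\Xi$ be the set of exponents in the expansion of $\vartheta_h$ in the $\overline Y_i$. By homogeneity, $\Xi\subset\mathbf g+\widetilde B\,\mathbb Q^{\mathsf K_{\rm ex}}$. By (2.2), we can choose a product $v$ of $u$ and the $v_i$ such that $\lambda(\mathbf g_v,\cdot)$ is injective on $\Xi\cup\{\mathbf g\}$.

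On classical Laurent polynomials in the GLS-cluster, define
$$\nu^-(x)=\min_{m\in\operatorname{supp}x}\lambda(\mathbf g_v,m),\qquad\nu^+(x)=\max_{m\in\operatorname{supp}x}\lambda(\check{\mathbf g}_v,m).$$
Both $\nu^-$ and $-\nu^+$ extend to valuations of the fraction field.

The element $v\sim\phi_u(X^{\mathbf g_v})$ $q$-commutes with $u$ and with the $v_i$. Proposition 3.3 (2), applied to $v$, therefore gives $\nu^\pm(\overline Y^m)=\lambda(\mathbf g_v,m)$ for all $m$. These values are distinct on $\Xi$, so
$$\nu^-(\vartheta_h)=\min_{m\in\Xi}\lambda(\mathbf g_v,m),\qquad\nu^+(\vartheta_h)=\max_{m\in\Xi}\lambda(\mathbf g_v,m).$$

Valuative independence gives
$$\nu^-(\vartheta_h)\ge\nu^-(\bar u)=\lambda(\mathbf g_v,\mathbf g)=\nu^+(\bar u)\ge\nu^+(\vartheta_h).$$
Hence $\Xi=\{\mathbf g\}$, and $\vartheta_h$ is proportional to $\bar u$. Comparing leading terms gives $h=\mathbf g$ and $\bar u=\vartheta_{\mathbf g}$. ∎
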